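\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gw}{\bar{\gamma}}
\newcommand{\gm}{\bar{\bar{\gamma}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite energy well-posedness for Boltzmann systems]{Finite energy well-posedness for Boltzmann systems\\ of monatomic and polyatomic gases}
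\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Cauchy problem for the space homogeneous Boltzmann system of a mixture of monatomic and polyatomic gases, for all initial data of finite mass and energy. The collision kernels have an integrable angular part, and their potential rates form an arbitrary symmetric matrix with non-negative entries. The energy conserving solution is unique and is a Lipschitz function of the initial datum in the energy norm $L^1_2$. The Lipschitz constant depends on the data only through a lower bound on the species masses and an upper bound on the energy. The previous theory required a moment of order larger than two, rates at most two, and a hard interaction for every species. The proof combines bounds on the flux of energy with a coupling argument for a jump process that follows the energy through successive collisions.
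\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Boltzmann systems; Polyatomic gases; Finite energy solutions; Lipschitz stability; Coupling.

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q20, 76P05, 82C40, 60J76.

\section{Introduction}

This paper shows that finite mass and energy suffice for the well-posedness of the space homogeneous Boltzmann system describing $P\geq1$ monatomic and polyatomic species. We use the continuous internal energy model of \cite{BBBD}, in the form studied by Alonso, \v Coli\'c and Gamba \cite{ACG}. Molecules of species $i$ and $j$ collide at a rate comparable to $E^{\gamma_{ij}/2}$, where $E$ is their energy in the center-of-mass frame.

For a single monatomic gas with cutoff hard potentials, the $L^1$ theory goes back to Arkeryd \cite{Ark} and Di Blasio \cite{DiB}. Mischler and Wennberg \cite{MW} proved existence and uniqueness of conservative solutions for data of finite mass and energy; see also Lu \cite{Lu}. Uniqueness fails if the energy is allowed to increase \cite{Wen,LW}. For $0<\gamma\leq2$, Lu and Mouhot \cite{LM} extended the theory to measures and proved continuous dependence in the energy norm, with modulus
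\[
r\mapsto r+r^{1/3}+\int_{|v|>r^{-1/3}}|v|^2\,\md F_0 .
\]

Monatomic mixtures and a single polyatomic gas were treated in \cite{GP1} and \cite{GP2}, under higher moment assumptions. The result closest to ours is \cite[Theorem 7.2]{ACG}. Put
\[
\gw=\min_i\max_j\gamma_{ij},\qquad \gm=\max_{i,j}\gamma_{ij}.
\]
That theorem gives existence and uniqueness for the general mixture when $\gw>0$, $\gm\leq2$, and the initial datum has a finite moment of some order larger than $2+\gm-\gw$. Later work on this model concerns propagation of integrability \cite{AC} and, in the inhomogeneous setting, perturbative \cite{AL} and renormalized \cite{LN} solutions.

We remove all three conditions. Theorem \ref{thm:main} gives a unique conservative solution for every non-negative datum in $L^1_2$ and every symmetric matrix of rates $\gamma_{ij}\in[0,\infty)$. The other assumptions on the kernels are those of \cite{ACG}. In particular, polyatomic kernels are only bounded from above and below, and need not be continuous. Theorem \ref{thm:stab} gives
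\begin{equation}\label{intro-lip}
\|F(t)-G(t)\|_{L^1_2}\leq C\exp(Ct)\,\|F(0)-G(0)\|_{L^1_2},
\end{equation}
where $C$ depends on the data only through bounds on their masses and energy. To our knowledge, \eqref{intro-lip} is new even for a single gas of hard spheres. The constant is obtained partly by compactness and is not explicit.

The usual Gronwall estimate for $\|F-G\|_{L^1_2}$ has the coefficient $\|F+G\|_{L^1_{2+\gm}}$. For finite energy data this coefficient need not be integrable in time, and if one species has only Maxwell interactions it can be infinite at all times. The estimate is wasteful because it charges a perturbation again at every collision of the long cascade by which a fast molecule loses its energy. We show that the cascade forgets its early collisions at a geometric rate, so that these charges can be summed. This rests on the Mixing Lemma \ref{lem:mix}, which concerns only the geometry of collisions, and on the resulting oscillation estimate of Proposition \ref{prop:osc}. The moment bounds needed to exploit it follow from a control of the energy flux through moving levels.

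Several ideas come from earlier work. The monotonicity of the energy is due to \cite{MW,Lu} in the scalar case. Norris \cite{Nor} represented the difference of two evolutions by a signed branching process in the environment given by their average; see also \cite{Hey}. We follow instead one outgoing molecule, chosen in proportion to its energy, as one does for the tagged fragment in fragmentation theory \cite{Ber}. The coupling is of Doeblin type \cite{MT}, and its iteration over scales is modelled on proofs of H\"older regularity for nonlocal equations \cite{BL,Sil}.

Sections \ref{sec:model}--\ref{sec:kernels} present the system, the notation and the assumptions. Section \ref{sec:coll} contains the estimates on collisions, and Section \ref{sec:apriori} the \emph{a priori} estimates on solutions. The jump process is studied in Section \ref{sec:process}. The main theorems are stated and proved in Section \ref{sec:main}. The Appendix contains a lemma on image measures.

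\section{The Boltzmann system for a mixture of monatomic and polyatomic gases}\label{sec:model}

Let $d\geq2$. Species $i=1,\dots,M$ are monatomic, with state space $X_i=\mathbb R^d$. Species $i=M+1,\dots,P$ are polyatomic, with $X_i=\mathbb R^d\times[0,\infty)$. The molecular masses are $m_i>0$. We write a state as $x=(v,I)$, with $I=0$ in the monatomic case. The vector $F=(f_1,\dots,f_P)$ is regarded as one function on the disjoint union $X$ of the $X_i$. For a set $\cH$ of species, $X_\cH$ is the union of the $X_i$ with $i\in\cH$.

\subsection{Collision rules}
For $x=(v,I)\in X_i$ and $y=(v_*,I_*)\in X_j$ set
\[
s_{ij}=\frac{m_i}{m_i+m_j},\quad \mu_{ij}=\frac{m_im_j}{m_i+m_j},\quad u=v-v_*,\quad V=s_{ij}v+s_{ji}v_*,\quad E=\frac{\mu_{ij}}2|u|^2+I+I_* .
\]
Let $\hat u=u/|u|$, with any fixed choice when $u=0$. The outgoing states $x'=(v',I')\in X_i$ and $y'=(v'_*,I'_*)\in X_j$ are
\begin{equation}\label{rules}
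\begin{aligned}
v'&=V+s_{ji}\sqrt{2RE/\mu_{ij}}\;\sigma, &\qquad I'&=r(1-R)E,\\
v'_*&=V-s_{ij}\sqrt{2RE/\mu_{ij}}\;\sigma, & I'_*&=(1-r)(1-R)E,
\end{aligned}
\end{equation}
with $\sigma\in\mathbb S^{d-1}$. Each polyatomic species has a constant $\alpha_i>-1$. The free parameters $\omega$ and their weight $d_{ij}(\omega)$ depend on the type of interaction.
\begin{itemize}
\item \emph{Mono-mono:} $R=1$, $\omega=\sigma$ and $d_{ij}=1$.
\item \emph{Poly-mono:} $r=1$, $\omega=(\sigma,R)$ with $R\in(0,1)$, and $d_{ij}=(1-R)^{\alpha_i}R^{(d-2)/2}$. For \emph{mono-poly} interactions take $r=0$ and replace $\alpha_i$ by $\alpha_j$.
\item \emph{Poly-poly:} $\omega=(\sigma,r,R)$ with $r,R\in(0,1)$, and $d_{ij}=r^{\alpha_i}(1-r)^{\alpha_j}(1-R)^{\alpha_i+\alpha_j+1}R^{(d-2)/2}$.
\end{itemize}
In \cite{ACG} the last factor has its three-dimensional value $\sqrt R$. Our arguments use only the weak form \eqref{weak} below, and the form of the weights plays no role in them.

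\subsection{Collision operator and weak form}
The Cauchy problem is
\begin{equation}\label{BS}
\partial_tF=Q(F),\qquad F(0)=F_0,
\end{equation}
where, for $x\in X_i$,
\[
Q(F)(x)=\sum_{j=1}^P\int_{X_j}\int\Big\{F(x')F(y')\Big(\frac I{I'}\Big)^{\alpha_i}\Big(\frac{I_*}{I'_*}\Big)^{\alpha_j}-F(x)F(y)\Big\}K(x,y;\md\omega)\,\md y .
\]
The ratio of internal energies is omitted for a monatomic species, and $K(x,y;\md\omega)=\mathcal B_{ij}(x,y,\omega)d_{ij}(\omega)\,\md\omega$. The Borel kernels $\mathcal B_{ij}\geq0$ are micro-reversible. That is, they are invariant under the exchange of incoming and outgoing variables, and under the exchange of the two molecules $(i,j,x,y,\sigma,r)\mapsto(j,i,y,x,-\sigma,1-r)$. Put
\[
\Delta\phi=\phi(x')+\phi(y')-\phi(x)-\phi(y),\qquad A\phi(x,y)=\int\Delta\phi\;K(x,y;\md\omega).
\]
Then $A\phi$ is symmetric, and the weak form \cite[Section 2]{ACG} reads
\begin{equation}\label{weak}
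\int_XQ(F)\,\phi=\frac12\iint F(x)F(y)\,A\phi(x,y)\,\md x\,\md y .
\end{equation}
Consequently, with $H=F-G$ and $L=(F+G)/2$,
\begin{equation}\label{weakdiff}
\int_X\big(Q(F)-Q(G)\big)\phi=\iint H(x)L(y)\,A\phi(x,y)\,\md x\,\md y .
\end{equation}

\section{Notation and functional spaces}\label{sec:notation}

Let $\mathrm m=\sum_im_i$. We denote the square of the Lebesgue bracket by
\[
e(x)=1+\frac1{\mathrm m}\Big(\frac{m_i}2|v|^2+I\Big),\qquad x\in X_i .
\]
Every collision satisfies $e(x')+e(y')=e(x)+e(y)$ and $E/\mathrm m\leq e(x)+e(y)$. The space $L^1_k$ has norm $\|F\|_k=\int_Xe^{k/2}|F|$. The moments are $\m_k[F]=\int_Xe^{k/2}F$, and we call $\m_2$ the energy. For $\Lambda\geq1$ let
\[
\Omega_\Lambda=\Big\{F\in L^1_2:\ F\geq0,\quad \m_2[F]\leq\Lambda,\quad \int_{X_i}F\geq\frac1\Lambda\ \text{ for all }i\Big\}.
\]
A species of zero mass is dropped from the system. With this convention every non-negative $F\in L^1_2$ lies in some $\Omega_\Lambda$.

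Unless stated otherwise, the constants $c,C>0$ depend only on the model, on $\Lambda$, and on any parameters shown as subscripts.

\section{Assumptions on the collision kernels}\label{sec:kernels}

Let $\gamma_{ij}=\gamma_{ji}\in[0,\infty)$ be arbitrary. We assume
\begin{equation}\label{ass}
b_{ij}(\hat u\cdot\sigma)\,\tilde b^{lb}_{ij}\,\Big(\frac E{\mathrm m}\Big)^{\gamma_{ij}/2}\leq\mathcal B_{ij}\leq b_{ij}(\hat u\cdot\sigma)\,\tilde b^{ub}_{ij}\,\Big(\frac E{\mathrm m}\Big)^{\gamma_{ij}/2}.
\end{equation}
Here $b_{ij}=b_{ji}\geq0$, and $\tilde b^{lb}_{ij},\tilde b^{ub}_{ij}\geq0$ are functions of the free parameters among $r,R$, equal to $1$ for mono-mono interactions. We require
\begin{equation}\label{ass2}
0<\kappa^{lb}_{ij}:=\int b_{ij}\,\tilde b^{lb}_{ij}\,d_{ij}\,\md\omega\leq\int b_{ij}\,\tilde b^{ub}_{ij}\,d_{ij}\,\md\omega<\infty .
\end{equation}
These are the conditions used in \cite{ACG}, without the restrictions on the rates. Define
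\[
a_{ij}=\gamma_{ij}/2,\qquad a_i=\max_ja_{ij},\qquad W(x)=e(x)^{a_i}\quad\text{for }x\in X_i .
\]
Let $\nu(x,y)$ be the total mass of $K(x,y;\cdot)$. Let $\pi^{\hat u}_{ij}$ be the probability measure $(\kappa^{lb}_{ij})^{-1}b_{ij}(\hat u\cdot\sigma)\tilde b^{lb}_{ij}d_{ij}\,\md\omega$. Then
\begin{equation}\label{Kbounds}
\nu(x,y)\leq C\big(e(x)+e(y)\big)^{a_{ij}},\qquad K(x,y;\cdot)\geq\kappa^{lb}_{ij}(E/\mathrm m)^{a_{ij}}\pi^{\hat u}_{ij}.
\end{equation}
In particular, $\nu(x,y)\leq CW(x)$ when $e(y)\leq e(x)$. The map $\hat u\mapsto\pi^{\hat u}_{ij}$ is continuous in total variation, because rotations act continuously on $L^1(\mathbb S^{d-1})$. From \eqref{weakdiff} we obtain
\begin{align}
\|Q(F)-Q(G)\|_0&\leq C\big(\|WH\|_0\|L\|_0+\|H\|_0\|WL\|_0\big),\label{Q0}\\
\|Q(F)-Q(G)\|_k&\leq C_k\|H\|_{k+\gm}\|L\|_{k+\gm}.\label{Qk}
\end{align}

The next definition singles out the groups of species which, at leading order, exchange high energies only among themselves.

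\begin{definition}
A non-empty set $\cC$ of species is a \emph{closed class of rate} $a>0$ if $a_i=a$ for all $i\in\cC$, the graph on $\cC$ with edges $\{a_{ij}=a\}$ is connected, and $a_{ij}<a$ whenever $i\in\cC$ and $j\notin\cC$.
\end{definition}

\section{Estimates on the collision operator}\label{sec:coll}

\subsection{Energy splitting}

\begin{lemma}[Energy Splitting Lemma]\label{lem:split}
There is $\eta\in(0,\frac12)$, depending only on the model, with the following property. If $x\in X_i$, $y\in X_j$ and $e(y)\leq\eta e(x)$, then $E/\mathrm m\geq\eta e(x)$, and the set
\[
S(x,y)=\big\{\omega:\ \min\{|v'|^2,e(x'),e(y')\}\geq\eta e(x)\big\}
\]
satisfies $K(x,y;S(x,y))\geq\eta\, e(x)^{a_{ij}}$.
\end{lemma}

\begin{proof}
We have $E\geq\frac{\mu_{ij}}4|v|^2+I-\frac{\mu_{ij}}2|v_*|^2\geq 2c_1e(x)-Ce(y)$ for some $c_1>0$. Thus $E\geq c_1e(x)$ when $e(y)/e(x)$ is small enough.

For fixed $R\geq\eps$, each of the sets $\{\sigma:|v'|\leq\eps\sqrt E\}$ and $\{\sigma:|v'_*|\leq\eps\sqrt E\}$ has diameter at most $C\sqrt\eps$. By \eqref{ass2}, we can fix $\eps$, independently of $x$ and $y$, so that these sets together with $\{R<\eps\}$ have $\pi^{\hat u}_{ij}$-measure at most $\frac12$. On the complement, $|v'|^2$ and $|v'_*|^2$ are at least $\eps^2c_1e(x)$. The claim follows from \eqref{Kbounds} for small $\eta$.
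\end{proof}

Put $\rho_1=2\Lambda^2$ and $\rho_0=\rho_1/\eta$, and call $y$ \emph{slow} if $e(y)\leq\rho_1$. For $F\in\Omega_\Lambda$, Chebyshev's inequality gives
\begin{equation}\label{slow}
\int_{X_j\cap\{e\leq\rho_1\}}F\geq\frac1{2\Lambda}\qquad\text{for every }j.
\end{equation}
Choosing $j$ with $a_{ij}=a_i$, we deduce
\begin{equation}\label{coer}
\int_{e(y)\leq\rho_1}F(y)\,K(x,y;S(x,y))\,\md y\geq c\,W(x)\qquad\text{if }e(x)\geq\rho_0 .
\end{equation}

\subsection{Estimates on the moments of the collision operator}
For $N>0$ let $e_N=\min\{e,N\}$.

\begin{lemma}\label{lem:trunc}
Every collision satisfies $\Delta e_N\geq-\min\{e(x),e(y)\}$. If $F\in\Omega_\Lambda$ and $WF\in L^1_0$, then
\[
\int Q(F)\,e_N\geq cN\int_{e\geq\max\{2N,\rho_0\}}WF-C\iint_{e(x)+e(y)>N}W(x)e(y)F(x)F(y).
\]
\end{lemma}

\begin{proof}
If $e(x)+e(y)\leq N$, then $\Delta e_N=0$. Otherwise
\[
e_N(x')+e_N(y')\geq N,\qquad e_N(x)+e_N(y)\leq N+\min\{e(x),e(y)\}.
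\]
If moreover $e(x)\geq2N$ and $\omega\in S(x,y)$, then one outgoing energy is at least $N$ and the other is at least $2\eta N$. In this case $e_N(x')+e_N(y')\geq N+2\eta N$. Now use \eqref{weak}, \eqref{coer}, and the bound $\nu\min\{e(x),e(y)\}\leq C(W(x)e(y)+W(y)e(x))$.
\end{proof}

The following Povzner-type bounds serve to construct solutions. For $n\in[1,\infty]$ let $Q_n$ be the operator with kernel
\[
K_n=\min\Big\{1,\frac n{e(x)+e(y)}\Big\}^{a_{ij}}K,
\]
and let $W_n=\min\{n,e\}^{a_i}$ on $X_i$. Thus $Q_\infty=Q$ and $W_\infty=W$.

\begin{lemma}\label{lem:povzner}
Let $F,G\in\Omega_\Lambda$ have finite moments of all orders, and let $k>2$. Uniformly in $n$,
\begin{gather}
\m_k[Q_n(F)]\leq C_k-c_k\int W_n\,e^{k/2}F,\label{pov1}\\
\int\big(Q_n(F)-Q_n(G)\big)\,e^2\sign(F-G)\leq C'\|F-G\|_4,\label{pov2}
\end{gather}
where $C'$ also depends on an upper bound for $\m_{4+\gm}[F+G]$.
\end{lemma}

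\begin{proof}
The mass of $K_n(x,y;\cdot)$ is at most $CW_n(x)e(y)^{\gm/2}$, and at most $CW_n(x)$ if $e(y)\leq e(x)$. Also, \eqref{coer} holds with $K_n$ and $W_n$.

Let $p=k/2$ and $h(\alpha,\beta)=(\alpha+\beta)^p-\alpha^p-\beta^p$. For $0\leq\beta\leq\alpha$ we have $(2^p-2)\beta^p\leq h(\alpha,\beta)\leq C_k\beta\alpha^{p-1}$. Since $\Delta e^p=h(e(x),e(y))-h(e(x'),e(y'))$, it follows that
\[
\m_k[Q_n(F)]\leq\int W_n\big(C_ke^{p-1}-c_ke^p\one_{e\geq\rho_0}\big)F .
\]
Outside a bounded range of $e$, the bracket is at most $-c_ke^p/2$. This gives \eqref{pov1}.

For $\phi=e^2\sign H$ we have
\begin{align*}
H(x)\Delta\phi&\leq|H(x)|\big(e(x')^2+e(y')^2-e(x)^2+e(y)^2\big)\\
&=2|H(x)|\big(e(x)e(y)+e(y)^2-e(x')e(y')\big).
\end{align*}
By \eqref{weakdiff}, the left side of \eqref{pov2} is at most $\int W_n(C'e-ce^2\one_{e\geq\rho_0})|H|$. The bracket is again negative outside a bounded range of $e$, and \eqref{pov2} follows.
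\end{proof}

\subsection{Mixing Lemma}
Fix a closed class $\cC$ of rate $a$, and let $Y=\{x\in X_\cC:v\neq0\}$.

A \emph{step} from a species $i\in\cC$ consists of a species $j$ with $a_{ij}=a$, necessarily in $\cC$, and a choice of one of the outgoing molecules $x'$, $y'$. Given $x\in X_i$ and a partner $y\in X_j$, the step draws $\omega$ from $\pi^{\hat u}_{ij}$ and moves to the chosen molecule. A \emph{word} $\bs$ is a finite sequence of steps, each starting from the species at which the previous one ends. For partners $\by=(y_1,\dots,y_n)$ of the prescribed species, $p_\bs(x,\by;\cdot)$ denotes the law of the final state. We write $\by=\bz$ when all partners have zero velocity and zero internal energy.

\begin{lemma}[Mixing Lemma]\label{lem:mix}
Let $\cK\subset Y$ be compact. There are $\kappa>0$ and $n_0\in\mathbb N$ such that any $x,\tilde x\in\cK$ admit words $\bs,\tilde\bs$ of length at most $n_0$ satisfying
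\begin{equation}\label{mix}
\inf_\by p_\bs\big(x,\by;B\cap\{e\geq1+\kappa\}\big)+\inf_\by p_{\tilde\bs}\big(\tilde x,\by;B^c\cap\{e\geq1+\kappa\}\big)\geq\kappa
\end{equation}
for every Borel set $B\subset X_\cC$. The infima are over partners with $e(y_l)\leq1+\kappa$ for all $l$.
\end{lemma}

\begin{proof}
\emph{Step 1: descendants.} Let $x\in Y$. For a single step, $p_\bs(x,\bz;Y)=1$, since for each $(r,R)$ at most one $\sigma$ gives the chosen molecule zero velocity. Moreover $p_\bs$ is weakly continuous at $(x,\bz)$, by \eqref{rules} and the continuity of $\hat u\mapsto\pi^{\hat u}_{ij}$. By induction both properties hold for all words. Therefore:
\begin{equation}\label{lsc}
\text{if $U$ is open and $p_\bs(x,\bz;U)>0$, then $p_\bs(\cdot,\cdot\,;U)$ has a positive lower bound near $(x,\bz)$.}
\end{equation}
Call $z\in Y$ a \emph{descendant} of $x$, and write $z\in\cO(x)$, if every neighbourhood of $z$ has positive $p_\bs(x,\bz;\cdot)$-measure for some word $\bs$. By \eqref{lsc}, $z\in\cO(x)$ implies $\cO(z)\subset\cO(x)$. Since $\cC$ is connected, every $x\in Y$ has descendants in every species of $\cC$.

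The connected group $\Gamma=(0,\infty)\times SO(d)$ acts on $Y$ by $(\lambda,O)(v,I)=(\lambda Ov,\lambda^2I)$. The rules \eqref{rules} give $\cO(gx)=g\cO(x)$ for $g\in\Gamma$.

Choose $i\in\cC$, monatomic if $\cC$ contains such a species, and choose $j$ with $a_{ij}=a$. Write $Y_i=Y\cap X_i$ and $s=s_{ij}$.

\smallskip
\emph{Step 2: there is a word $\bs_*$ such that $p_{\bs_*}$ is continuous in total variation at $(x,\bz)$ for every $x\in Y_i$.} If $j$ is polyatomic, take one step with partner species $j$ and outcome $x'$. Whether $i$ is monatomic or polyatomic, $\omega\mapsto x'$ is a local diffeomorphism into $X_i$, and Lemma \ref{lem:image} applies.

If $j$ is monatomic, so is $i$, and we take this step twice. For $\by=\bz$ the successive velocities are
\[
v'=sv+(1-s)|v|\sigma_1,\qquad v''=sv'+(1-s)|v'|\sigma_2 .
\]
We work on the open set of full measure where $v'\neq0$. The derivatives of $v''$ in $\sigma_2$ span $\sigma_2^\perp$. A variation of $\sigma_1$ produces an arbitrary variation $\dot v'\perp\sigma_1$, and then
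\[
\sigma_2\cdot\dot v''=\big(s\sigma_2+(1-s)v'/|v'|\big)\cdot\dot v' .
\]
So $(\sigma_1,\sigma_2)\mapsto v''$ is a submersion unless $s\sigma_2+(1-s)v'/|v'|\in\mathbb R\sigma_1$. This excludes at most two values of $\sigma_2$ for each $\sigma_1$. As the initial state and the partners tend to $(x,\bz)$, the corresponding maps converge in $C^1_{loc}$ on our open set. The joint densities of $(\sigma_1,\sigma_2)$ converge in $L^1$, by the continuity of $\hat u\mapsto\pi^{\hat u}_{ij}$ and dominated convergence. Lemma \ref{lem:image} applies again.

\smallskip
\emph{Step 3: there is $z_*\in Y_i$ such that $\cO(x)$ meets $\Gamma U$, for every $x\in Y$ and every neighbourhood $U$ of $z_*$.} We may assume $x\in Y_i$. If $i$ is monatomic, $\Gamma$ acts transitively on $Y_i$ and there is nothing to prove.

Otherwise $i$ and $j$ are both polyatomic. In either species the $\Gamma$-orbits are labelled by
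\[
\xi=\frac{\mu_{ij}|v|^2}{\mu_{ij}|v|^2+2I}\in(0,1].
\]
Fix a value $\cos\theta=\hat u\cdot\sigma$ and a pair $(r,R)\in(0,1)^2$ attained on the support of $\pi^{\hat u}_{ij}$. With partner $0$, the label of an outgoing molecule is $q(\xi)/(1+q(\xi))$, where
\[
q(\xi)=\frac{s^2\xi+2s(1-s)\sqrt{R\xi}\cos\theta+(1-s)^2R}{r(1-R)}\ \text{ for }x',\qquad
q(\xi)=\frac{s^2\big(\xi-2\sqrt{R\xi}\cos\theta+R\big)}{(1-r)(1-R)}\ \text{ for }y'.
\]
If $\cos\theta\geq0$, follow $x'$. If $\cos\theta<0$, follow $y'$ twice, from $i$ to $j$ and back to $i$. The second of these steps can use the same $\theta$, because $b_{ji}=b_{ij}$, together with a pair $(r,R)$ from the support of $\pi^{\hat u}_{ji}$.

In both cases we reach a descendant in $Y_i$ with label $\mathcal T(\xi)$, where $\mathcal T:[0,1]\to(0,1)$ is continuous, increasing and concave. Such a map has exactly one fixed point $\xi_*\in(0,1)$, and all its orbits converge monotonically to $\xi_*$. Take $z_*$ with label $\xi_*$.

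\smallskip
\emph{Step 4: any two points of $Y$ have a common descendant.} By Step 2, $z_*$ has a neighbourhood $U$ such that no two of the measures $p_{\bs_*}(z,\bz;\cdot)$, $z\in U$, are mutually singular. Hence any two points of $U$ have a common descendant. Let
\[
\Gamma_0=\{g\in\Gamma:\ \cO(x)\cap\cO(gx)\neq\emptyset\ \text{ for all }x\in Y\}.
\]
This is a semigroup. Indeed, if $g,h\in\Gamma_0$ and $z\in\cO(x)\cap\cO(gx)$, then
\[
\emptyset\neq\cO(z)\cap\cO(hz)\subset\cO(x)\cap\cO(hgx).
\]
Choose a conjugation invariant neighbourhood $\mathcal N$ of the identity and a neighbourhood $U'$ of $z_*$ with $\mathcal NU'\subset U$. Let $g\in\mathcal N$ and $x\in Y$. Step 3 gives $h\in\Gamma$ and $z\in U'$ with $hz\in\cO(x)$, hence $ghz\in\cO(gx)$. The points $z$ and $h^{-1}ghz$ lie in $U$, so they have a common descendant $z'$. Then $hz'\in\cO(x)\cap\cO(gx)$. Thus $\mathcal N\subset\Gamma_0$, and $\Gamma_0=\Gamma$ by connectedness.

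Now let $x,\tilde x\in Y$. They have descendants $hz_1$ and $\tilde hz_2$ with $z_1,z_2\in U$. If $z\in\cO(z_1)\cap\cO(z_2)$, then $hz\in\cO(x)$ and $\tilde hz\in\cO(\tilde x)$. These two points have a common descendant, since $\tilde hh^{-1}\in\Gamma_0$.

\smallskip
\emph{Step 5: conclusion.} Given $x,\tilde x\in\cK$, take a common descendant $z\in Y_i$ and put $p_*=p_{\bs_*}(z,\bz;\cdot)$. By Step 2, there are an open neighbourhood $U_z$ of $z$ and $\kappa>0$ such that $p_*(e\geq1+\kappa)\geq\frac34$ and
\[
\sup_B|p_{\bs_*}(z_1,\by;B)-p_*(B)|\leq\tfrac18\qquad\text{for }z_1\in U_z,\quad e(y_l)\leq1+\kappa .
\]
By \eqref{lsc}, after decreasing $\kappa$, there are two words that lead to $U_z$ with probability at least some $c'>0$, from all points near $x$ and near $\tilde x$ respectively, and for all admissible partners. Append $\bs_*$ to both words. One of the two target sets in \eqref{mix} has $p_*$-measure at least $\frac38$. Hence the left side of \eqref{mix} is at least $c'/4$ on a neighbourhood of $(x,\tilde x)$. Finally, \eqref{mix} is preserved when $\kappa$ decreases, so a finite covering of $\cK\times\cK$ completes the proof.
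\end{proof}

\section{A priori estimates on the solutions of the Boltzmann system}\label{sec:apriori}

\begin{definition}
A \emph{solution} of \eqref{BS} is a non-negative $F\in C([0,\infty);L^1_0)$ such that
\[
\sup_{t\leq T}\m_2[F(t)]+\int_0^T\!\!\int WF<\infty\quad\text{for all }T>0,\qquad F(t)=F_0+\int_0^tQ(F(s))\,\md s\quad\text{in }L^1_0 .
\]
\end{definition}

The condition on $WF$ makes the gain and loss terms integrable. It follows from the energy bound when $\gm\leq2$.

Let $\phi(t,x)$ be bounded, Borel, and absolutely continuous in $t$ for each $x$, with $\partial_t\phi/W$ bounded. The product rule at fixed $x$ and Fubini's theorem give
\begin{equation}\label{test}
\Big[\int F\phi\Big]_0^T=\int_0^T\!\!\int\big(F\,\partial_t\phi+Q(F)\,\phi\big).
\end{equation}
In particular, the mass of each species is conserved. In the rest of this section, $T\leq1$ and $F$ is a solution with $F(t)\in\Omega_\Lambda$ for $t\in[0,T]$.

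\begin{proposition}[Energy flux]\label{prop:flux}
\leavevmode
\begin{enumerate}
\item We have $\m_2[F(T)]\geq\m_2[F(0)]$. In case of equality,
\begin{equation}\label{flux0}
\lim_{N\to\infty}N\int_0^T\!\!\int_{e>N}WF=0 .
\end{equation}
\item For every non-decreasing $C^1$ function $N:[0,T)\to(0,\infty)$ and every $\delta\in(0,1]$,
\begin{gather}
\int_0^T\!\!\int_{e>N(t)}\big(N'(t)+N(t)W\big)F\leq C,\label{flux1}\\
\int_0^T\!\!\int We^{1-\delta}F\leq C_\delta .\label{flux2}
\end{gather}
The constant in \eqref{flux1} does not depend on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use $\phi=e_N$ in \eqref{test}, with $N$ constant, and apply Lemma \ref{lem:trunc}. The time integral of the negative term tends to zero as $N\to\infty$, by dominated convergence. Hence
\[
\m_2[F(T)]-\m_2[F(0)]\geq c\limsup_{N\to\infty}N\int_0^T\!\!\int_{e\geq2N}WF,
\]
which proves (1).

Next use $\phi=e_{N(t)/2}$ on $[0,T']$ and let $T'\uparrow T$. Here $\partial_t\phi=\frac12N'\one_{e>N/2}$, and the left side of \eqref{test} is at most $\Lambda$. The region $N(t)<e<\rho_0$ contributes at most $C$ to $\int NWF$. Thus Lemma \ref{lem:trunc} gives \eqref{flux1} with right side $C(1+\Sigma)$, where $\Sigma=\int_0^T\!\int WF<\infty$.

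Take $N$ constant in this bound, multiply by $N^{-1-\delta}$, and integrate over $N>\frac12$. Since $\int_{e/2}^eN^{-\delta}\md N\geq\frac12e^{1-\delta}$, we obtain \eqref{flux2} with right side $C_\delta(1+\Sigma)$. For $\delta=\frac12$ and any $\rho\geq1$, this yields
\[
\Sigma\leq\Lambda\rho^{\gm/2}+C\rho^{-1/2}(1+\Sigma).
\]
A large $\rho$ gives $\Sigma\leq C$, and (2) follows.
\end{proof}

We need two refinements of \eqref{flux2} at the endpoint $\delta=0$. For $a>0$ and $\delta\in(0,1]$ define
\begin{equation}\label{w}
w_{a,\delta}(t,\rho)=\rho^{-\delta}+\big(1+(T-t)^{1/a}\rho\big)^{-\delta},\qquad 0\leq t\leq T,\quad\rho\geq1 .
\end{equation}
Note that $\rho\,w_{a,\delta}(t,\rho)$ is non-decreasing in $\rho$.

\begin{proposition}[Endpoint moment estimates]\label{prop:end}
\leavevmode
\begin{enumerate}
\item If $a_j=a>0$, then $\displaystyle\int_0^T\!\!\int_{X_j}eW\,w_{a,\delta}(t,e)\,F\leq C_\delta$.
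\item If $j$ belongs to no closed class, then $\displaystyle\int_0^T\!\!\int_{X_j}eWF\leq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first term of \eqref{w} is covered by \eqref{flux2}. For the second, apply \eqref{flux1} with $N(t)=\lambda(T-t)^{-1/a}$, where $\lambda>0$. In terms of $z=(T-t)^{1/a}e$, this gives
\[
\int_0^T\!\!\int_{X_j}e^{1+a}\,\frac\lambda z\,\big(z^{-a}+1\big)\one_{\lambda<z}\,F\leq C .
\]
Multiply by the integrable function $\lambda^{-1}\min\{\lambda^a,\lambda^{-\delta}\}$ and integrate in $\lambda$, keeping only $\lambda\in(z/2,z)$. The claim follows because $(z^{-a}+1)\min\{z^a,z^{-\delta}\}\geq(1+z)^{-\delta}$.

(2) The case $a_j=0$ is the energy bound, so let $a=a_j>0$. Call a species $k$ \emph{good} if $\int_0^T\!\int_{X_k}e^{1+a}F\leq C$. By \eqref{flux2}, every $k$ with $a_k>a$ is good. Let $\cH$ be a set of good species that contains all of these. We claim that a species $l\notin\cH$ is good whenever $a_{kl}=a$ for some $k\in\cH$.

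Use $\phi=e_N\one_{X_\cH}$ in \eqref{test}. If $x,y\notin X_\cH$, then $A\phi=0$. If $x,y\in X_\cH$, then $A\phi\geq-C(W(x)e(y)+W(y)e(x))$ by Lemma \ref{lem:trunc}. If $x\in X_\cH$ and $y\notin X_\cH$, the exponent in \eqref{Kbounds} is at most $a$, so
\[
A\phi(x,y)\geq\int e_N(x')\,K(x,y;\md\omega)-C\big(e(x)^{1+a}+e(x)W(y)\big).
\]
All the negative terms have integrals at most $C$ against $F(x)F(y)\,\md x\,\md y\,\md t$. Letting $N\to\infty$, we find
\[
\int_0^T\!\!\int_{X_k}\int_{X_l}F(x)F(y)\int e(x')\,K(x,y;\md\omega)\,\md y\,\md x\,\md t\leq C .
\]
For slow $x$ and $e(y)\geq\rho_0$, the inner integral is at least $\eta^2e(y)^{1+a}$, by Lemma \ref{lem:split} with the two molecules exchanged. Together with \eqref{slow}, this proves the claim.

Consider the component of $j$ in the graph on $\{l:a_l=a\}$ with edges $\{a_{ll'}=a\}$. It is not a closed class, so one of its members $l$ has $a_{kl}=a$ for some $k$ with $a_k>a$. At most $P$ applications of the claim, each adding one species to $\cH$, show that $j$ is good.
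\end{proof}

\section{A jump process following the energy}\label{sec:process}

Fix $T\leq1$ and a function $L\in C([0,T];L^1_0)$ with values in $\Omega_\Lambda$. Define
\begin{equation}\label{gen}
\cG_t\psi(x)=\int_{e(y)\leq e(x)}L(t,y)\int\sum_{z=x',y'}\frac{e(z)}{e(x)}\big(\psi(z)-\psi(x)\big)\,K(x,y;\md\omega)\,\md y .
\end{equation}
This is a jump generator. Its total rate at $x$ is at most $CW(x)$, and its jump kernel at $x$ is continuous in $t$. A jump with partner $y$ raises $e$ by at most $e(y)$. Let $Z$ be the associated minimal Markov process \cite{Fel}, and let $\EE_{t,x}$ be the expectation given $Z_t=x$.

Energy conservation and \eqref{coer} give
\begin{align*}
\cG_te(x)&=\int_{e(y)\leq e(x)}L(t,y)\int\frac{(e(x)+e(y))e(y)-2e(x')e(y')}{e(x)}\,K(x,y;\md\omega)\,\md y\\
&\leq W(x)\big(C-c\,e(x)\one_{e(x)\geq\rho_0}\big)\leq C .
\end{align*}
Since the rates are bounded on each set $\{e\leq N\}$, the process does not explode. Below, Dynkin's formula is applied up to the exit time from $\{e\leq N\}$, after which we let $N\to\infty$.

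\subsection{Occupation and coupling estimates}

\begin{lemma}\label{lem:occ}
Let $\eps\in(0,1]$. For all $\rho\geq C_\eps$ and all stopping times $\varsigma\in[t,T]$,
\[
\EE_{t,x}\int_t^\varsigma(We^{-\eps})(Z_s)\,\md s\leq C_\eps\rho^{-\eps}+2\,\EE_{t,x}\int_t^\varsigma(We^{-\eps}\one_{e<\rho})(Z_s)\,\md s .
\]
\end{lemma}

\begin{proof}
Let $\Xi=(\rho+e)^{-\eps}$. A jump from $x$ with partner $y$ decreases $\Xi$ by at most $e(y)\rho^{-1}e(x)^{-\eps}$. Suppose that $e(x)\geq\rho\geq\rho_0$, that $y$ is slow and that $\omega\in S(x,y)$. Then the less energetic outgoing molecule $z$ satisfies $\eta e(x)\leq e(z)\leq\frac34e(x)$, so $\Xi(z)-\Xi(x)\geq c_\eps e(x)^{-\eps}$. By \eqref{coer},
\[
\cG_s\Xi\geq\big(c_\eps\one_{e\geq\rho}-C/\rho\big)We^{-\eps}\geq\tfrac12c_\eps\big(1-2\cdot\one_{e<\rho}\big)We^{-\eps}
\]
for large $\rho$. Apply Dynkin's formula and use $0\leq\Xi\leq\rho^{-\eps}$.
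\end{proof}

Fix a closed class $\cC$ of rate $a$. Choose $\eps\in(0,1]$ with $\eps<a$, and with $a_{ij}\leq a-\eps$ for all $i\in\cC$, $j\notin\cC$. Let $\zeta$ be the first exit time of $Z$ from $X_\cC$, and set
\[
\Pi_{t,s}(x,B)=\mathbb P_{t,x}(Z_s\in B,\ \zeta>s).
\]

\begin{lemma}[Coupling Lemma]\label{lem:couple}
There are constants $\rho_2\geq1$ and $c_0\in(0,1)$ with the following property. Let $\rho\geq\rho_2$, $\tau=\rho^{-a}$ and $0\leq t\leq T-\tau$. Let $x,\tilde x\in X_\cC$ satisfy $e(x),e(\tilde x)\geq\rho$. Then
\begin{gather}
\EE_{t,x}\int_t^{\zeta\wedge(t+\tau)}e(Z_s)^{a-\eps}\,\md s+\mathbb P_{t,x}(\zeta\leq t+\tau)\leq C\rho^{-\eps},\label{c1}\\
\int\frac\rho{e(z)}\,\Pi_{t,s}(x,\md z)\leq C\qquad\text{for }t\leq s\leq t+\tau,\label{c2}\\
\Pi_{t,t+\tau}(x,B)+\Pi_{t,t+\tau}(\tilde x,B^c)\geq c_0\qquad\text{for all Borel sets }B\subset X_\cC .\label{c3}
\end{gather}
\end{lemma}

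\begin{proof}
Lemma \ref{lem:occ} bounds the first term of \eqref{c1} by $C\rho^{-\eps}+2\tau\rho^{a-\eps}\leq C\rho^{-\eps}$. The rate of jumps leaving $X_\cC$ is at most $Ce^{a-\eps}$, so the second term is controlled by the first.

For $\Upsilon=1+\rho/e$ we have, on $X_\cC$,
\[
\cG_s\Upsilon\leq C\rho\,e^{a-1}\leq C\rho^a\Upsilon+C\rho^\eps e^{a-\eps},
\]
as one sees by separating $e<\rho$ from $e\geq\rho$. Apply Dynkin's formula to $\exp(-C\rho^a(s-t))\Upsilon(Z_s)$, stopped at $\zeta$. Since $\Upsilon(x)\leq2$, estimate \eqref{c1} gives \eqref{c2}. We prove \eqref{c3} in two steps.

\smallskip
\emph{Step 1: reaching a compact set.} By \eqref{c1}, there is $s\in[t,t+\tau/3]$ with $\int e^{a-\eps}\,\md\Pi_{t,s}(x,\cdot)\leq C\rho^{a-\eps}$. Together with \eqref{c1} and \eqref{c2}, this gives a constant $\lambda>1$ such that
\[
\Pi_{t,s}\big(x,\{\rho/\lambda\leq e\leq\lambda\rho\}\big)\geq\tfrac12
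\]
for all large $\rho$. Let $D_\rho(v,I)=(\sqrt\rho\,v,\rho I)$, and let $\cK\subset Y$ be the compact set $\{|v|^2\geq\eta/\lambda,\ e\leq1+2\lambda\}$. By Lemma \ref{lem:split} and \eqref{slow}, a state of $X_\cC$ with $\rho/\lambda\leq e\leq\lambda\rho$ jumps into $D_\rho\cK$ at rate at least $c\rho^a$. The total rates before and after this jump are at most $C\rho^a$. Put $t_1=t+2\tau/3$. Considering paths with exactly one jump in $[s,t_1]$, we get
\begin{equation}\label{reach}
\Pi_{t,t_1}(x,D_\rho\cK)\geq c .
\end{equation}
The same holds for $\tilde x$.

\smallskip
\emph{Step 2: following a word.} Take $\kappa$ and $n_0$ from Lemma \ref{lem:mix}. Let $z\in D_\rho\cK$, let $\bs$ be a word of length $n\leq n_0$, and let $B'\subset\{e\geq1+\kappa\rho\}$. We claim that, for large $\rho$,
\begin{equation}\label{path}
\Pi_{t_1,t+\tau}(z,B')\geq c\inf_{\by\text{ slow}}p_\bs(z,\by;B').
\end{equation}
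A step with a slow partner raises $e$ by at most $\rho_1$. So every path from $z$ to $B'$ made of $n$ such steps stays in $\{\kappa\rho/2\leq e\leq C\rho\}$. In this range the total rate is at most $C\rho^a$, the energy ratios in \eqref{gen} are at least $c$, and $K\geq c\rho^a\pi^{\hat u}_{ij}$ for the steps of $\bs$, by Lemma \ref{lem:split} and \eqref{Kbounds}. Keep only the paths with exactly the $n$ jumps prescribed by $\bs$. Integrating over the jump times, and over slow partners using \eqref{slow}, we get \eqref{path} with the constant
\[
\exp(-C\rho^a\tau)\,\frac{(c\rho^a\tau)^n}{n!}.
\]
This constant does not depend on $\rho$, since $\rho^a\tau=1$.

The laws $p_\bs$ commute with the dilation $D_\rho$, applied to the initial state, the partners and the final state. For large $\rho$, every slow $y$ satisfies $e(D_\rho^{-1}y)\leq1+\kappa$. Hence \eqref{path} and Lemma \ref{lem:mix} give
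\[
\Pi_{t_1,t+\tau}(z,B)+\Pi_{t_1,t+\tau}(\tilde z,B^c)\geq c\qquad\text{for all }z,\tilde z\in D_\rho\cK .
\]
Take the infimum over $z$ and $\tilde z$. Then \eqref{reach} and the Markov property yield \eqref{c3}.
\end{proof}

\subsection{Decay of oscillations}
Let $\psi_T$ and $g$ be Borel functions with $|\psi_T|\leq1$ and $|g(t,x)|\leq W(x)/e(x)$. Set
\begin{equation}\label{psi}
\psi_t(x)=\EE_{t,x}\Big[\psi_T(Z_T)+\int_t^Tg(s,Z_s)\,\md s\Big].
\end{equation}
Lemma \ref{lem:occ} with $\eps=1$ gives
\begin{equation}\label{psibound}
\|\psi\|_\infty\leq\|\psi_T\|_\infty+\vartheta(T),\qquad\vartheta(T)=\inf_{\rho\geq C}\big(C\rho^{-1}+2T\rho^{\gm/2}\big).
\end{equation}
The function $\vartheta$ is bounded on $(0,1]$ and tends to $0$ with $T$. Conditioning on the first jump shows that, for each $x$, the function $t\mapsto\psi_t(x)$ is absolutely continuous and
\begin{equation}\label{back}
\partial_t\psi_t+\cG_t\psi_t+g=0\qquad\text{for almost every }t.
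\end{equation}

\begin{proposition}\label{prop:osc}
There is $\delta\in(0,1)$, depending only on the model and on $\Lambda$, such that for every closed class $\cC$ of rate $a$,
\[
|\psi_t(x)-\psi_t(\tilde x)|\leq C\,w_{a,\delta}\big(t,\min\{e(x),e(\tilde x)\}\big),\qquad x,\tilde x\in X_\cC,\quad0\leq t\leq T .
\]
\end{proposition}

\begin{proof}
It is enough to treat one class. Let $\osc(t,\rho)$ be the oscillation of $\psi_t$ on $X_\cC\cap\{e\geq\rho\}$. Write $w=w_{a,\delta}$, with $\delta\in(0,\eps)$ to be chosen. For $\beta>0$ put
\[
\mathsf S=\sup_{0\leq t\leq T,\ \rho\geq1}\frac{\osc(t,\rho)}{w(t,\rho)+\beta}<\infty .
\]
Let $\tau=\rho^{-a}$. If $\rho<\rho_2$ or $T-t<2\tau$, then $w(t,\rho)\geq c$, and the quotient is at most $C$ by \eqref{psibound}.

In the remaining case, take $x,\tilde x\in X_\cC\cap\{e\geq\rho\}$. On $X_\cC$ we have $|g|\leq e^{a-\eps}$. The strong Markov property at $\zeta\wedge(t+\tau)$, together with \eqref{c1} and \eqref{psibound}, gives
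\[
\Big|\psi_t(x)-\int\psi_{t+\tau}\,\md\Pi_{t,t+\tau}(x,\cdot)\Big|\leq C\rho^{-\eps},
\]
and the same for $\tilde x$. Complete the two measures $\Pi_{t,t+\tau}(x,\cdot)$ and $\Pi_{t,t+\tau}(\tilde x,\cdot)$ to probabilities by adding a cemetery point, which has mass at most $C\rho^{-\eps}$. By \eqref{c3} and the Hahn decomposition, they admit a coupling $(z,\tilde z)$ with $\mathbb P(z\neq\tilde z)\leq1-c_0$.

Let $\mathcal A$ be the event that $z\neq\tilde z$ and neither is the cemetery point. On $\mathcal A$ put $\Theta=\max\{1,\rho/e(z),\rho/e(\tilde z)\}$. Since $T-t-\tau\geq(T-t)/2$, we have on $\mathcal A$
\[
|\psi_{t+\tau}(z)-\psi_{t+\tau}(\tilde z)|\leq\mathsf S\big(w(t+\tau,\rho/\Theta)+\beta\big)\leq\mathsf S\,(2^{1/a}\Theta)^\delta\big(w(t,\rho)+\beta\big).
\]
By \eqref{c2}, $\EE[\Theta\one_{\mathcal A}]\leq C$. H\"older's inequality then gives
\[
\EE\big[(2^{1/a}\Theta)^\delta\one_{\mathcal A}\big]\leq C^\delta(1-c_0)^{1-\delta}.
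\]
Neither $C$ nor $c_0$ depends on $\delta$. Fix $\delta$ so small that the right side is at most $1-c_0/2$. Then
\[
\osc(t,\rho)\leq(1-c_0/2)\,\mathsf S\,\big(w(t,\rho)+\beta\big)+C\rho^{-\eps}.
\]
Since $\rho^{-\eps}\leq w(t,\rho)$, the two cases together give $\mathsf S\leq(1-c_0/2)\mathsf S+C$. Thus $\mathsf S\leq C$ uniformly in $\beta$, and we let $\beta\to0$.
\end{proof}

\section{Existence, uniqueness and stability theory}\label{sec:main}

In both theorems the kernels satisfy \eqref{ass}--\eqref{ass2}, with arbitrary rates $\gamma_{ij}=\gamma_{ji}\geq0$.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $F_0\in L^1_2$ be non-negative. The Cauchy problem \eqref{BS} has exactly one solution such that
\begin{equation}\label{energy}
\m_2[F(t)]\leq\m_2[F_0]\qquad\text{for all }t\geq0 .
\end{equation}
This solution belongs to $C([0,\infty);L^1_2)$, and it conserves the energy and the mass of each species. If $F_0\in\Omega_\Lambda$ and $k>2$, then
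\begin{equation}\label{propag}
\m_k[F(t)]\leq\max\{\m_k[F_0],C_k\}.
\end{equation}
If in addition $\gw>0$, then $F\in C^1((0,\infty);L^1_k)$ and
\begin{equation}\label{gener}
\m_k[F(t)]\leq C_k\big(1+t^{-(k-2)/\gw}\big).
\end{equation}
\end{theorem}

\begin{theorem}[Lipschitz stability]\label{thm:stab}
Let $F$ and $G$ be solutions satisfying \eqref{energy}, with data $F_0,G_0\in\Omega_\Lambda$. There is a constant $C$, depending only on the model and on $\Lambda$, such that for all $t\geq0$
\[
\|F(t)-G(t)\|_2+\int_0^t\|W(F-G)(s)\|_0\,\md s\leq C\exp(Ct)\,\|F_0-G_0\|_2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Both solutions stay in $\Omega_\Lambda$. By Proposition \ref{prop:flux}(1), applied from any initial time, their energies are non-decreasing, and hence constant. So it suffices to prove the estimate up to a time $T_0>0$ depending only on the model and on $\Lambda$, and then to iterate.

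Let $T\leq1$, $H=F-G$ and $L=(F+G)/2$. Set
\[
J=\int_0^T\|WH(t)\|_0\,\md t<\infty,\qquad\mathcal D=\|H(0)\|_2+J .
\]
By \eqref{flux2}, $\int_0^T\|WL\|_0\,\md t\leq C$. Hence \eqref{Q0} and Gronwall's lemma give
\begin{equation}\label{mass}
\sup_{t\leq T}\|H(t)\|_0\leq C\mathcal D .
\end{equation}
Let $\psi$ be given by \eqref{psi}, for this $L$. We shall prove that
\begin{equation}\label{dual}
\int H(T)\,e\,\psi_T+\int_0^T\!\!\int H\,e\,g\leq C\|\psi\|_\infty^{1/2}\,\mathcal D .
\end{equation}

\emph{Step 1: duality.} The function $\phi=e_N\psi$ is admissible in \eqref{test}. With \eqref{weakdiff} and \eqref{back}, we obtain
\begin{equation}\label{dualN}
\Big[\int He_N\psi\Big]_0^T+\int_0^T\!\!\int He_Ng=\int_0^T\Big(\iint H(x)L(y)A(e_N\psi_t)(x,y)-\int He_N\,\cG_t\psi_t\Big)\md t .
\end{equation}
On the right side, consider the region $\max\{e(x),e(y)\}>N/2$ in the first integral and the region $e>N/2$ in the second. Since $|H|\leq2L$, they contribute at most
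\[
CN\int_0^T\!\!\int_{e>N/2}WL,
\]
which tends to zero by \eqref{flux0}.

In the remaining region $e_N=e$ at all four states of the collision. By energy conservation,
\[
\Delta(e\psi)=\sum_{z=x',y'}e(z)\big(\psi(z)-\psi(x)\big)+e(y)\big(\psi(x)-\psi(y)\big).
\]
For $e(y)\leq e(x)$, the sum cancels the term containing $\cG_t$ in \eqref{dualN}. The last term contributes at most $C\|\psi\|_\infty J$, because $\nu\leq CW(x)$. Letting $N\to\infty$, we see that the left side of \eqref{dual} is at most
\begin{equation}\label{rest}
C\|\psi\|_\infty\mathcal D+\int_0^T\!\!\iint_{e(x)<e(y)}|H(x)|\,L(y)\,|A(e\psi_t)(x,y)| .
\end{equation}

\emph{Step 2: collisions with a more energetic partner.} Let $\delta$ be as in Proposition \ref{prop:osc}. Fix $\delta'\in(0,\delta/2]$ such that $a_{ij}\leq a_j-\delta'$ whenever $a_{ij}<a_j$. For $y\in X_j$ set
\[
\chi(t,y)=\begin{cases}e(y)W(y)\,w_{a_j,\delta'}(t,e(y))&\text{if $j$ belongs to a closed class,}\\ e(y)W(y)&\text{otherwise.}\end{cases}
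\]
Proposition \ref{prop:end}, applied to $F$ and to $G$, gives $\int_0^T\!\int\chi L\leq C$. We claim that
\begin{equation}\label{Abound}
|A(e\psi_t)(x,y)|\leq C\|\psi\|_\infty^{1/2}\,\chi(t,y)\qquad\text{if }e(x)<e(y).
\end{equation}
Let $x\in X_i$. The direct bound $|A(e\psi_t)|\leq C\|\psi\|_\infty e(y)^{1+a_{ij}}$ and \eqref{psibound} prove \eqref{Abound}, unless $j$ belongs to a closed class $\cC$ and $a_{ij}=a_j$. In that case $i\in\cC$, so all four states lie in $X_\cC$. We then write
\[
\Delta(e\psi_t)=\sum_{z=x',y'}e(z)\big(\psi_t(z)-\psi_t(y)\big)-e(x)\big(\psi_t(x)-\psi_t(y)\big).
\]
For $z\in\{x,x',y'\}$ let $\rho=\min\{e(z),e(y)\}$, so that $e(z)\leq2\rho$. Take the geometric mean of the bound in Proposition \ref{prop:osc} and the bound $2\|\psi\|_\infty$. This gives
\[
e(z)\,|\psi_t(z)-\psi_t(y)|\leq C\|\psi\|_\infty^{1/2}\rho\,w_{a_j,\delta'}(t,\rho)\leq C\|\psi\|_\infty^{1/2}e(y)\,w_{a_j,\delta'}(t,e(y)).
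\]
Since $\nu\leq CW(y)$, estimate \eqref{Abound} follows. Inserting \eqref{Abound} and \eqref{mass} in \eqref{rest} proves \eqref{dual}.

\smallskip
\emph{Step 3: conclusion.} First take $\psi_T=0$ and $g=(W/e)\sign H$, using a Borel version of $H$. Then \eqref{dual} and \eqref{psibound} give
\[
J\leq C\vartheta(T)^{1/2}\big(\|H(0)\|_2+J\big).
\]
Choose $T_0\leq1$ with $C\vartheta(T_0)^{1/2}\leq\frac12$. For $T\leq T_0$ we get $J\leq\|H(0)\|_2$. Next take $\psi_T=\sign H(T)$ and $g=0$. Then \eqref{dual} gives $\|H(T)\|_2\leq C\mathcal D\leq C\|H(0)\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\Lambda$ with $F_0\in\Omega_\Lambda$. Uniqueness follows from Theorem \ref{thm:stab}.

\smallskip
\emph{Compactly supported data.} For $n<\infty$ the kernel $K_n$ has bounded mass. So $Q_n$ is a continuous quadratic map on each $L^1_k$, with $\|Q_n(F)\|_k\leq C_{n,k}\|F\|_0\|F\|_k$. The classical Picard iteration for bounded kernels, as in \cite{Ark}, gives a global non-negative solution $F^n$ of $\partial_tF^n=Q_n(F^n)$ with datum $F_0$. It has finite moments of all orders and conserves the masses and the energy. Since $W_n\geq1$, estimate \eqref{pov1} bounds every moment of $F^n$ uniformly in $n$ and $t$.

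Consequently, for $n<l\leq\infty$,
\[
\|Q_l(F^n)-Q_n(F^n)\|_4\leq C\iint_{e(x)+e(y)>n}\big(e(x)+e(y)\big)^{2+\gm/2}F^n(x)F^n(y)\leq\frac{C'}n,
\]
where $C'$ depends on $F_0$. By \eqref{pov2}, for $n<l<\infty$,
\[
\frac{\md}{\md t}\|F^n-F^l\|_4\leq C'\|F^n-F^l\|_4+\frac{C'}n .
\]
Thus $F^n$ converges in $C([0,T];L^1_4)$ for every $T$, and by interpolation in every $C([0,T];L^1_k)$. By \eqref{Qk}, the limit $F$ is a conservative solution and is $C^1$ in time with values in each $L^1_k$.

Estimate \eqref{pov1} with $n=\infty$ now gives
\[
\frac{\md}{\md t}\m_k[F]\leq C_k-c_k\,\m_{k+\gw}[F].
\]
Since $\m_{k+\gw}\geq\m_k$, this proves \eqref{propag}. If $\gw>0$, H\"older's inequality gives $\m_{k+\gw}\geq\Lambda^{-\gw/(k-2)}\m_k^{1+\gw/(k-2)}$. Comparison with the supersolution $C_k(1+t^{-(k-2)/\gw})$ then proves \eqref{gener}, as in \cite[Section 6]{ACG}.

\smallskip
\emph{General data.} The functions $F_0\one_{e\leq n}$ converge to $F_0$ in $L^1_2$, and lie in $\Omega_{2\Lambda}$ for large $n$. By Theorem \ref{thm:stab}, the corresponding solutions form a Cauchy sequence in $C([0,T];L^1_2)$ and in $L^1((0,T)\times X;W\,\md x\,\md t)$, for every $T$. By \eqref{Q0} the limit $F$ is a solution, and it conserves the masses and the energy. Fatou's lemma gives \eqref{propag} and \eqref{gener}. If $\gw>0$, then \eqref{gener} and interpolation show that $F\in C((0,\infty);L^1_k)$ for all $k$. By \eqref{Qk}, $F\in C^1((0,\infty);L^1_k)$.
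\end{proof}

The remaining hypotheses cannot be removed in general.

\begin{remark}
Without \eqref{energy}, uniqueness already fails for a single monatomic gas with hard potentials \cite{Wen,LW}. The condition $\gw>0$ is necessary for the generation of moments. Indeed, if $a_i=0$, then species $i$ has a bounded collision frequency, so $f_i(t)\geq\exp(-Ct)f_i(0)$.
\end{remark}

\begin{remark}
The constant in Theorem \ref{thm:stab} must depend on the lower bound for the masses. Consider one monatomic species with $\gamma_{11}>0$. Let $\mathcal M$ be the standard Gaussian and $v_0$ a unit vector, and let
\[
F_0=N^{-2}\mathcal M(\cdot-Nv_0),\qquad G_0=F_0+\eps\mathcal M,\qquad N\geq1,\quad 0<\eps\leq1 .
\]
These data are bounded in $L^1_2$, and $\|F_0-G_0\|_2=\eps\|\mathcal M\|_2$. The datum $F_0$ is stationary, and its energy in $\{|v|>N/2\}$ tends to $\frac12$ as $N\to\infty$. By \eqref{gener}, $\m_4[G(1)]\leq C_\eps$ uniformly in $N$. Hence $\liminf_{N\to\infty}\|F(1)-G(1)\|_2\geq\frac12$ for every $\eps$.
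\end{remark}

\appendix
\section{Convergence of image measures}

The following fact is standard. We include its proof for completeness.

\begin{lemma}\label{lem:image}
Let $\mathcal U$ be a Riemannian manifold. Suppose that $\Phi_n\to\Phi$ in $C^1_{loc}(\mathcal U;\mathbb R^q)$, that $D\Phi$ is surjective almost everywhere, and that $0\leq g_n\to g$ in $L^1(\mathcal U)$. Then the image of the measure with density $g_n$ under $\Phi_n$ converges in total variation to the image of the measure with density $g$ under $\Phi$.
\end{lemma}

\begin{proof}
Taking images does not increase total variation, so we may assume $g_n=g$ and approximate $g$ in $L^1$. The set where $D\Phi$ is surjective is open and has full measure. Near each of its points, $\Phi$ can be completed to a $C^1$ chart $(\Phi,\Psi)$. By a partition of unity, we may assume that $g$ is continuous and compactly supported in a small ball of such a chart.

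In these coordinates $(\Phi_n,\Psi)$ tends to the identity in $C^1$ on the ball. For large $n$ it is therefore a diffeomorphism onto its image. By the change of variables formula, the densities of the images of $g$ under $(\Phi_n,\Psi)$ converge pointwise, and by Scheff\'e's lemma they converge in $L^1$. Projecting on the first $q$ coordinates gives the result.
\end{proof}

\end{document}
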